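\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\F}{\ensuremath{\mathcal{F}}}

\begin{document}

\title{Walls of Singular Riemannian Foliations on Hadamard Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of T\"oben's theorem that a proper singular Riemannian foliation admitting sections on a Hadamard manifold is diffeomorphic to the product of a Euclidean space and a compact isoparametric foliation. Folding one geodesic segment shows that a section has finitely many walls, and the leaf through a common point of these walls yields the product. Neither tautness nor the theory of Coxeter groups is used. The nonexistence of singular leaves in compact manifolds of nonpositive curvature follows as well.
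\end{abstract}

\maketitle

\section{Introduction}
Singular Riemannian foliations admitting sections (see definition \ref{srf}) include both the isoparametric families of Euclidean space and the orbit decompositions of polar actions. For a survey we refer to \cite{abt}.

Hadamard manifolds carry many such foliations. The spheres around a point are an example with compact leaves, and the horospheres centered at a point at infinity of hyperbolic space are an example without singular leaves. The tubes around a totally geodesic subspace of hyperbolic space lie in between. T\"oben \cite{toeben07} showed that up to diffeomorphism the general case is a product.

\begin{thmintro}[T\"oben]
For every proper singular Riemannian foliation $\F$ admitting sections on a Hadamard manifold $X$ there are a compact isoparametric foliation of some $\RR^k$ and a diffeomorphism $\RR^m\times\RR^k\to X$ that maps the sets $\RR^m\times N$, where $N$ runs through the isoparametric leaves, onto the leaves of $\F$.
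\end{thmintro}

Our purpose is a simpler proof of this result, which appears as Theorem \ref{main} in section \ref{sec:hadamard}. On the way we obtain its companion from \cite{toeben07}, Theorem \ref{compact} below.

\begin{thmintro}[T\"oben]
On a compact Riemannian manifold of nonpositive curvature, a proper singular Riemannian foliation admitting sections has only regular leaves.
\end{thmintro}

The proof in \cite{toeben07} studies the whole transversal holonomy group of a section. This group is shown to be a Coxeter group by means of Dirichlet domains, the Poincar\'e Lemma and the $0$-tautness of regular leaves. Its finiteness is derived from the theory of galleries. Its fixed point set is then compared with the lowest stratum, and the product is built after a change of metric. The first of these steps is now known for all simply connected ambient manifolds (\cite{at}, \cite{alexandrino11}).

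We keep T\"oben's plan of bounding the number of focal points by an index and then using Cartan's fixed point theorem, but we need none of the steps just listed. We look only at the walls of a section. A segment that crosses as many walls as possible must cross all of them, since otherwise one reflection produces a segment that crosses more. So there are finitely many walls, and they have a common point. On the leaf through this point the squared distance from a regular point has no critical points other than minima. Hence the normal exponential map of this leaf is a diffeomorphism, and normal parallel transport gives the product.

From the theory of foliations with sections we quote only the Slice Theorem, which \cite{toeben07} uses too, and the existence of curvature spheres in an isoparametric submanifold. The other background facts are essentially known. We prove them in section \ref{sec:walls}, all from one lemma on parallel transport.

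\section{Sections and Walls}\label{sec:walls}
\begin{definition}[\cite{molino}, \cite{alexandrino04}]\label{srf}
A {\it singular Riemannian foliation} $\F$ of a complete Riemannian manifold is a partition into connected, injectively immersed submanifolds, the {\it leaves}, with two properties. Every vector tangent to a leaf extends to a smooth vector field that is everywhere tangent to the leaves. A geodesic that is normal to one leaf is normal to all leaves it meets.

We write $L_x$ for the leaf through $x$. The leaves of the largest dimension and their points are {\it regular}, the others {\it singular}. We say that $\F$ {\it admits sections} if for each regular $x$ the normal space $\nu_xL_x$ is the tangent space of a complete, totally geodesic immersed submanifold, a {\it section}, that meets all leaves and does so orthogonally. We say that $\F$ is {\it proper} if its leaves are closed and embedded.
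\end{definition}

From now on $\F$ is a proper singular Riemannian foliation admitting sections on a Hadamard manifold $X$, and $n$ is the dimension of its regular leaves. The regular points form an open set, on which $\F$ is an ordinary foliation. Each of them lies in exactly one section. A section $\Sigma$ is a closed convex submanifold and equals $\exp(T_x\Sigma)$ for every $x\in\Sigma$. We denote the geodesic segment from $x$ to $y$ by $[x,y]$. A map $\phi$ between sections is {\it leaf preserving} if $\phi(x)\in L_x$ for all $x$.

Near the origin of $\nu_xL_x$, the connected components of the sets $\{w\mid \exp w\in L\}$, $L\in\F$, form a singular foliation, each leaf having the same codimension as the corresponding $L$. It is invariant under homotheties (Lemma 6.2 in \cite{molino}) and thus extends to a homothety invariant singular foliation $\F_x$ of $\nu_xL_x$. We use the following result of Alexandrino (Theorem 2.10 in \cite{alexandrino04} and its proof, which builds on work of Boualem).

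\begin{thm}[Slice Theorem]
The foliation $\F_x$ is a compact isoparametric foliation, that is, it consists of the parallel and focal submanifolds of a compact isoparametric submanifold (possibly a point). Its leaves lie in spheres around the origin, and its sections are the tangent spaces at $x$ of the sections of $\F$ through $x$.
\end{thm}

In particular $\nu_xL_x$ is the union of these tangent spaces, and the regular points are dense in every section.

We record two standard facts on distances. Let $L$ be a leaf, $x\notin L$, and $y\in L$ a point nearest to $x$. Then $[x,y]$ is normal to $L$ and hence to $L_x$. So on $L_x$ the Lipschitz function $d(\cdot,L)$ is touched from above at $x$ by the function $d(\cdot,y)$, which is critical there. As $x$ is arbitrary, $d(\cdot,L)$ has derivative zero almost everywhere along any smooth curve in a leaf. Thus
\begin{equation}\label{equidistant}
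d(\cdot,L)\ \mbox{is constant on each leaf.}
\end{equation}
If $x$ is a regular point of a section $\Sigma$, then $[x,y]\subset\Sigma$. By density of the regular points,
\begin{equation}\label{distance}
d(x,L)=d(x,L\cap\Sigma)\quad\mbox{for all}\ x\in\Sigma.
\end{equation}

For the normal bundle of a regular leaf, the next lemma is the equifocality of \cite{alexandrino04} and \cite{toeben06}. The Jacobi field observation in its proof goes back to \cite{hlo}. We allow other bundles so that the same lemma also yields the reflections and the product.

\begin{lemma}\label{transport}
Let $c$ be a smooth, possibly constant curve in a leaf. Let $E$ be a subbundle of $c^*TX$ such that each fiber $E_s$ is a union of tangent spaces of sections through $c(s)$, and let $P_s:E_0\to E_s$ be the parallel transport of the induced connection. Then $\exp(P_sw)\in L_{\exp w}$ for all $w\in E_0$. If each $E_s$ is the tangent space of a single section $\Sigma_s$, then
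$$
\phi_s:\Sigma_0\to\Sigma_s,\qquad \exp w\mapsto\exp(P_sw),
$$
is a leaf preserving isometry.
\end{lemma}
\begin{proof}
Put $a(s)=\exp(P_sw)$. Then $a'(s)=J(1)$ for the Jacobi field $J$ along $t\mapsto\exp(tP_sw)$ with $J(0)=c'(s)$ and $J'(0)=\frac{\nabla}{ds}P_sw$. Both vectors are orthogonal to $E_s$. Choose a section $\Sigma$ with $P_sw\in T_{c(s)}\Sigma\subset E_s$. Since $\Sigma$ is totally geodesic, $J$ stays orthogonal to it, so $a'(s)\perp\Sigma$. Hence $a$ is tangent to the leaves wherever it is regular.

If $a(0)$ is regular, the set of $s$ with $a(s)\in L_{a(0)}$ is therefore open. It is also closed, so $a$ stays in $L_{a(0)}$. An arbitrary $w\in E_0$ is a limit of vectors $w_i\in E_0$ with $\exp w_i$ regular. For $L=L_{\exp w}$ we get from (\ref{equidistant})
$$
d(\exp P_sw,L)=\lim d(\exp P_sw_i,L)=\lim d(\exp w_i,L)=0.
$$
This proves the first claim. In the second, the $\phi_s$ are diffeomorphisms, and we have seen that $\partial_s\phi_s$ is normal to $\Sigma_s$. A normal variation of a totally geodesic submanifold does not change the induced metric to first order. So the metric pulled back by $\phi_s$ is independent of $s$.
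\end{proof}

\begin{lemma}\label{homogeneous}
Let $\Sigma,\Sigma'$ be sections and let $x\in\Sigma$, $x'\in\Sigma'$ lie in the same leaf $L$. Then some leaf preserving isometry $\Sigma\to\Sigma'$ maps $x$ to $x'$.
\end{lemma}
\begin{proof}
For regular $L$ apply Lemma \ref{transport} to $\nu L$ along a curve from $x$ to $x'$. In general choose a regular $q'\in\Sigma'$ so close to $x'$ that $x'$ is the only point of $L$ nearest to $q'$, and put $r=d(x',q')$. By (\ref{equidistant}) and (\ref{distance}) there is $q\in L_{q'}\cap\Sigma$ with $d(x,q)=r$. A leaf preserving isometry $\Sigma\to\Sigma'$ with $q\mapsto q'$ maps $x$ to a point of $L$ at distance $r$ from $q'$, and this must be $x'$.
\end{proof}

\begin{definition}
A {\it wall} of a section $\Sigma$ is a hypersurface $H$ of $\Sigma$ that consists of singular points and is the fixed point set of a leaf preserving isometry $\sigma_H$ of $\Sigma$.
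\end{definition}

A wall is complete and totally geodesic. In normal coordinates at one of its points, $H$ is a hyperplane and $\sigma_H$ is the orthogonal reflection in it. So $\sigma_H$ is an involution that exchanges the two components of $\Sigma\setminus H$. A geodesic of $\Sigma$ that is not contained in $H$ meets $H$ at most once, and then crosses it. A leaf preserving isometry $\phi$ between sections maps walls to walls, and $\sigma_{\phi(H)}=\phi\sigma_H\phi^{-1}$.

The following lemma is the global form of a fact from \cite{alexandrino04}; see also section 2 of \cite{at}.

\begin{lemma}\label{walls}
Every singular point $z$ of a section $\Sigma$ lies on a wall.
\end{lemma}
\begin{proof}
Let $N$ be a regular leaf of $\F_z$ and $v\in N\cap T_z\Sigma$, so that $\nu_vN=T_z\Sigma$. The isoparametric submanifold $N$ is compact and of positive dimension, so it contains a curvature sphere through $v$ (section 6.2 of \cite{palaisterng}). This is a round sphere of positive dimension, together with a parallel normal field $\xi\neq0$ of $N$ along it that points to its center, such that the shape operators of $N$ satisfy $A_\zeta u=\langle\zeta,\xi\rangle u$ for all $u$ tangent to the sphere.

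Let $b:[0,1]\to N$ run through half a great circle of this sphere, starting at $v$. A parallel normal field $\zeta$ along $b$ satisfies $\zeta'=-\langle\zeta,\xi\rangle b'$. Thus normal parallel transport along $b$ fixes the hyperplane $h=\xi(v)^\perp$ of $T_z\Sigma$ pointwise, while $\xi$ turns through the angle $\pi$. By the Slice Theorem $\nu_{b(s)}N=T_z\Sigma_s$ for sections $\Sigma_s$. Lemma \ref{transport} with $c\equiv z$ gives leaf preserving isometries $\phi_s:\Sigma\to\Sigma_s$ that fix $H=\exp h$ pointwise. We have $\Sigma_1=\Sigma$, and $\phi_1$ is the reflection in $H$. Finally $H$ lies in the two different sections $\Sigma$ and $\Sigma_{1/2}$, so its points are singular.
\end{proof}

Next we identify the focal points, as was done for regular leaves in \cite{toeben06}. The space $V$ below is the space of vertical Jacobi fields used in \cite{lt}. Recall that the {\it $L$-Jacobi fields} along a geodesic normal to $L$ are the variation fields of variations through geodesics normal to $L$. They form a space of dimension $\dim X$, their values at the foot point fill the tangent space of $L$, and the focal points are the other zeros of the nontrivial ones.

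\begin{lemma}\label{focal}
Let $\gamma$ be a nonconstant geodesic in a section $\Sigma$ that contains a regular point, and let $t\neq0$. Then $\gamma(t)$ is a focal point of $L_{\gamma(0)}$ along $\gamma$ if and only if it is singular.
\end{lemma}
\begin{proof}
Let $x$ be a regular point of $\gamma$. Applied to $\nu L_x$ along a curve in $L_x$ starting at $x$, Lemma \ref{transport} gives a variation $\phi_s\circ\gamma$ through geodesics normal to the leaves, with $\phi_s(\gamma(\tau))\in L_{\gamma(\tau)}$ for all $\tau$. The variation fields so obtained form an $n$-dimensional space $V$. They are orthogonal to $\Sigma$, and they are $L_{\gamma(\tau)}$-Jacobi fields for every $\tau$.

Let $U_\tau$ be the space of Jacobi fields tangent to $\Sigma$ that vanish at $\tau$. These are $L_{\gamma(\tau)}$-Jacobi fields too. Counting dimensions, $V\oplus U_\tau$ is the space of all $L_{\gamma(\tau)}$-Jacobi fields. Hence evaluation at $\tau$ maps $V$ onto the tangent space of $L_{\gamma(\tau)}$. Since $\Sigma$ has no conjugate points, a field in $V\oplus U_0$ that vanishes at $t$ lies in $V$. A nontrivial such field exists if and only if $\dim L_{\gamma(t)}<n$.
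\end{proof}

\section{Foliations on Hadamard Manifolds}\label{sec:hadamard}
For $q\in X$ let $f_q=d^2(\cdot,q)$. A point $x$ of a leaf $L$ is critical for $f_q|L$ exactly if $[x,q]$ is normal to $L$. As $X$ has no conjugate points, the Morse Index Theorem (chapter 11 of \cite{bc}) takes the following form. The critical point $x$ is degenerate if and only if $q$ is a focal point of $L$ along $[x,q]$, and its index is the number of focal points in the interior of $[x,q]$, counted with multiplicity.

The next proposition is the heart of the proof. Its first step is taken from \cite{toeben07}. The second is modeled on the familiar fact that a longest element of a reflection group carries the fundamental chamber across every wall (see \cite{humphreys}). The third is the argument of Dietzmann's lemma (section 14.5 of \cite{robinson}).

\begin{proposition}\label{common}
A section $\Sigma$ has at most $n$ walls, and some point of $\Sigma$ lies on all of them.
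\end{proposition}
\begin{proof}
We first show that a segment $[x,y]\subset\Sigma$ with regular endpoints meets at most $n$ walls. Suppose it meets $l$ distinct walls. They separate $x$ from $y$, and still do so if $y$ is moved slightly. Two of them intersect in codimension two if at all, so the rays from $x$ through these intersections fill a null set of $\Sigma$. We may therefore assume that $[x,y]$ meets the $l$ walls in $l$ distinct points. By Lemma \ref{focal} these are focal points of $L_x$. Thus $l$ is at most the index of $f_y|L_x$ at $x$, which is at most $n$.

Now choose regular points $x,y\in\Sigma$ for which the number $l$ of walls meeting $[x,y]$ is as large as possible. We claim that there is no further wall. Suppose $H$ is one, and let $\sigma=\sigma_H$. Then $x$ and $y$ lie on the same side of $H$, so $[x,\sigma y]$ meets $H$ in a point $z$. Each of the $l$ walls separates $x$ from $y$ and hence meets the folded path $[x,z]\cup[z,y]$. Keep those that meet $[x,z]$. Replace the others by their images under $\sigma$, which meet $[z,\sigma y]\setminus\{z\}$. A wall meets $[x,\sigma y]$ at most once, so the resulting $l$ walls are distinct, and none of them is $H=\sigma H$. Together with $H$ we have $l+1$ walls meeting $[x,\sigma y]$. As $\sigma y$ is regular, this contradicts the choice of $x$ and $y$.

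So the set $R$ of reflections in the walls has at most $n$ elements. It is invariant under conjugation by its own elements. If a word in $R$ contains a letter $\sigma$ twice, then the identity
$$
\sigma\rho_1\cdots\rho_j\sigma=(\sigma\rho_1\sigma)\cdots(\sigma\rho_j\sigma)
$$
shortens it. Thus each element of the group generated by $R$ is a product of distinct letters, and this group is finite. By Cartan's Theorem it fixes a point of the Hadamard manifold $\Sigma$. This point lies on every wall.
\end{proof}

\begin{proposition}\label{leaf}
Let $p$ be a point of a section $\Sigma$ that lies on all its walls, and let $M=L_p$, $m=\dim M$. Then $M$ is diffeomorphic to $\RR^m$, and the normal exponential map $\eta:\nu M\to X$ is a diffeomorphism.
\end{proposition}
\begin{proof}
Let $q\in X$ be regular and let $x$ be a critical point of $f_q|M$. The segment $[x,q]$ is normal to $M$, so it lies in the section $\Sigma'$ through $q$. By Lemma \ref{homogeneous} all walls of $\Sigma'$ pass through $x$. None of them contains $q$, so none meets $[x,q]\setminus\{x\}$. By Lemmas \ref{walls} and \ref{focal} there is no focal point of $M$ on $[x,q]$. Hence $x$ is a nondegenerate local minimum.

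The function $f_q|M$ is proper, so each of its negative gradient lines converges to one of these minima. The basins of the minima are open and disjoint, and $M$ is connected. So there is exactly one critical point, and the Morse Lemma and the gradient flow show that $M\cong\RR^m$.

Thus a regular point has only one preimage under $\eta$, which must belong to the shortest segment from $M$. In other words
$$
d(\eta(v),M)=\|v\|
$$
whenever $\eta(v)$ is regular. Such $v$ are dense in $\nu M$, so the equation holds for all $v$. Every normal ray therefore minimizes the distance from $M$ along its whole length. A normal geodesic stops minimizing after a focal point, and also after a point that is reached by a second minimizing normal geodesic. So $\eta$ is an injective local diffeomorphism. It is onto because $M$ is closed.
\end{proof}

Proposition \ref{common} alone already settles the compact case. Lytchak \cite{lytchak} has treated this case more generally, for manifolds without conjugate points.

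\begin{thm}\label{compact}
On a compact Riemannian manifold $Y$ of nonpositive curvature, a proper singular Riemannian foliation admitting sections has only regular leaves.
\end{thm}
\begin{proof}
The lift $\F$ to the universal cover $X$ is proper. It admits sections, since a lifted section contains a shortest segment from any of its regular points to any leaf. If there is a singular leaf, then every point of $X$ is within the diameter of $Y$ of a singular point.

Take a section $\Sigma$, a common point $p$ of its finitely many walls, and a ray $\gamma$ in $\Sigma$ from $p$ through a regular point. For each wall $H$ the convex function $t\mapsto d(\gamma(t),H)$ vanishes only at $0$, so it tends to infinity. By (\ref{distance}) and Lemma \ref{walls}, the distance from $\gamma(t)$ to the union of the singular leaves tends to infinity as well. This is a contradiction.
\end{proof}

It remains to construct the product. We use a linear connection for this, as Mendes and Radeschi \cite{mr} do for small tubes around a leaf. In our situation the normal connection itself will do.

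\begin{thm}\label{main}
Let $\F$ be a proper singular Riemannian foliation admitting sections on a Hadamard manifold $X$. Then there are a point $p\in X$ and a diffeomorphism $\Phi:\RR^m\times\nu_pL_p\to X$ that maps the sets $\RR^m\times N$, where $N$ runs through the leaves of the compact isoparametric foliation $\F_p$, onto the leaves of $\F$.
\end{thm}
\begin{proof}
Choose $p$ by Proposition \ref{common} and let $M=L_p$. By Proposition \ref{leaf} we may identify $M$ with $\RR^m$ so that $p=0$. Let $Q_x:\nu_pM\to\nu_xM$ be the normal parallel transport along $s\mapsto sx$. Then
$$
\Phi(x,w)=\eta(Q_xw)
$$
is a diffeomorphism $\RR^m\times\nu_pM\to X$. Lemma \ref{transport}, applied to $\nu M$, shows that $\Phi(x,w)$ lies in the leaf through $\exp w$. Hence for every leaf $L$ we have
$$
\Phi^{-1}(L)=\RR^m\times N_L,\qquad N_L=\{w\in\nu_pM\mid\exp w\in L\}.
$$
The set $N_L$ is connected because $L$ is, and by (\ref{equidistant}) it lies in the sphere of radius $d(L,M)$. If this radius is small, $N_L$ is a leaf of $\F_p$ by the definition of $\F_p$. So it suffices to show that the partition into the sets $N_L$ is invariant under homotheties.

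Let $w,w'\in N_L$ be tangent to the sections $\Sigma,\Sigma'$ through $p$. By Lemma \ref{homogeneous} there is a leaf preserving isometry $\phi:\Sigma\to\Sigma'$ with $\phi(\exp w)=\exp w'$. Since $\eta$ is injective, $\Sigma'=\eta(T_p\Sigma')$ meets $M$ only in $p$. Thus $\phi(p)=p$, and so $\phi(\exp tw)=\exp tw'$ for all $t$. Therefore $tw$ and $tw'$ belong to the same set of the partition. Using this for $t$ and $1/t$, we see that every homothety permutes the sets $N_L$.
\end{proof}

\begin{remark}
The homogeneous result of \cite{toeben07} can be read off as well. Let a connected Lie group $G$ act properly and polarly on $X$, and let $K$ be a maximal compact subgroup. Proposition \ref{leaf} provides an orbit $M$ for which $\eta$ is a $G$-equivariant diffeomorphism. The group $K$ fixes a point of $X$, hence also its foot point $x\in M$, and $K=G_x$ by maximality. So $X\cong\nu M=G\times_K\nu_xM$. The slice representation of $K$ on $\nu_xM$ is polar, and by \cite{dadok} it is orbit equivalent to an $s$-representation.
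\end{remark}

\end{document}
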